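\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{observation}[thm]{Observation}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Db}{D_{\mathrm{bulk}}}

\title{An Ergodic Kinetically Constrained Lattice Gas with Vanishing Diffusion Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toninelli, Biroli and Fisher pointed out that a kinetically constrained lattice gas could in principle remain ergodic while its diffusion coefficients vanish. This does not happen in the Kob-Andersen model. We prove that it does happen for a nearest neighbor constraint on $\zz^2$, which lets a particle cross an edge when the western neighbors of the edge are empty and its southern neighbors are occupied. At every density the process is ergodic, and the contents of any edge can be exchanged by finitely many legal jumps. Nevertheless, the self-diffusion and bulk diffusion matrices are both zero. The mean square displacement of a tagged particle is $O(t/\log t)$, and $O(\sqrt t)$ in one direction. Unlike that of Kob and Andersen, the constraint is not monotone.
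\end{abstract}

\maketitle

\section{Introduction}

A kinetically constrained lattice gas is an exclusion process in which a jump is permitted only when the nearby sites satisfy a given condition. These models were introduced in the study of glasses, see \cite{KA,RS}. Their equilibrium is a product measure, so any slowing down is caused by the constraint alone. The basic question is whether the constraint can stop diffusion altogether.

It certainly can if it freezes some particles forever. Toninelli, Biroli and Fisher \cite[Section 1.2]{TBF} describe a subtler possibility: the dynamics stays ergodic, but the self-diffusion coefficient of a tagged particle, or the bulk diffusion coefficient of the density, is zero. Subsequent work has ruled this out for one class of models after another. The Kob-Andersen model is ergodic at all densities \cite{TBF}, and Blondel and Toninelli \cite{BT} proved that its self-diffusion coefficient is always positive. Ertul and Shapira \cite{ES} determined how fast this coefficient decays at high density, and asked about other constraints. Positivity also holds for the bulk coefficient of that model \cite{Sh23}, and for noncooperative models \cite{BeT,Sh24}. For monotone constraints in one dimension, Shapira \cite{Sh26} conjectures that the bulk coefficient is positive throughout the interior of the ergodic phase.

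The usual mechanisms for subdiffusion without disorder rely on an extra conservation law. A tagged particle on $\zz$ is subdiffusive because the order of the particles is conserved \cite{Ar}. The density is subdiffusive when the dipole moment, or the charge of every row and column, is conserved \cite{MKH,IVN}. Subdiffusion of a defect has also been reported in ice-type models \cite{CHM}, whose equilibrium has long-range correlations. To our knowledge, no example was known of a finite range, translation invariant lattice gas in dimension $d\ge2$ that is reversible for a product measure, can realize every exchange, and does not diffuse.

We give such an example on $\zz^2$. Its constraint involves three neighbors of the edge, and the conclusion holds at all densities. Thus ergodicity, even in its strongest form, does not imply diffusion. Two limitations should be stated at the outset. The constraint asks for some sites to be occupied, so it is not monotone, and the question for monotone constraints remains open. Also, since the coefficients vanish at every density, we obtain a non-diffusive ergodic phase but no transition into it.

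The mechanism is geometric. Let each particle point west and each vacancy point south. The arrows form a forest, which is Scheidegger's river network \cite{Sch}, or equivalently a system of coalescing random walks (see \cite{TW,RSS}). Legal jumps only deform this forest locally. A drainage basin therefore keeps its particles until something happens near its outlet. At every density the basins are finite, which makes ergodicity possible, and their sizes have heavy tails, which prevents diffusion.

After stating the result we collect some classical properties of the forest. We then prove ergodicity by building legal paths inside a basin. Finally we bound the diffusion coefficients from above. As in \cite{ES}, we insert into the variational formula a test function that locates the cage of the tagged particle. Here there is a cage at every scale, and we average over the scales.

\section{Model and main result}

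Let $e_1,e_2$ be the standard basis of $\zz^2$, pointing east and north. Configurations are elements of $\Omega=\{0,1\}^{\zz^2}$, with $1$ for a particle and $0$ for a vacancy. For a nearest neighbor edge $b$, the constraint is
\begin{equation}\label{eq:constraint}
\begin{aligned}
c_b(\eta)&=(1-\eta(x-e_1))\,\eta(x-e_2)\,\eta(x+e_1-e_2) &&\text{if } b=\{x,x+e_1\},\\
c_b(\eta)&=(1-\eta(x-e_1))\,(1-\eta(x-e_1+e_2))\,\eta(x-e_2) &&\text{if } b=\{x,x+e_2\}.
\end{aligned}
\end{equation}
Marking the endpoints of $b$ with stars, the two allowed patterns are
\begin{equation}\label{eq:patterns}
\begin{array}{|c|c|c|}\hline 0&\star&\star\\ \hline \cdot&1&1\\ \hline\end{array}
\qquad\text{and}\qquad
\begin{array}{|c|c|}\hline 0&\star\\ \hline 0&\star\\ \hline \cdot&1\\ \hline\end{array}\ .
\end{equation}
We call the three sites appearing in $c_b$ the \emph{support} of $b$, and the values shown in \eqref{eq:patterns} their \emph{required values}.

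Write $\eta^b$ for $\eta$ with the values at the endpoints of $b$ exchanged. The process has generator
\[
\mathcal Lf(\eta)=\sum_b c_b(\eta)\,[f(\eta^b)-f(\eta)],
\]
and the exchange $\eta\to\eta^b$ is \emph{legal} if $c_b(\eta)=1$. Fix a vacancy density $q\in(0,1)$ and set $\rho=1-q$. Since $c_b$ does not depend on the endpoints of $b$, the product measure $\mu$ of density $\rho$ is reversible. Throughout, $C$ and $c$ are positive constants that depend only on $q$.

Start the process from $\mu_0=\mu(\cdot\,|\,\eta(0)=1)$, and let $X_t$ be the position of the particle that was initially at $0$. It moves only by jumping to empty sites. With $(\tau_v\eta)(x)=\eta(v+x)$, the environment $\tau_{X_t}\eta_t$ is a Markov process, reversible for $\mu_0$. For a site $v$, let $v^b$ be the other endpoint of $b$ if $v\in b$, and $v^b=v$ otherwise. For $u\in\rr^2$ and a local function $f$, put $F(v,\eta)=u\cdot v+f(\tau_v\eta)$ and
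\[
\nabla_bF(v,\eta)=F(v^b,\eta^b)-F(v,\eta),\qquad
\mathcal E(F)=\sum_b\mu_0\Big[c_b\,\One_{\eta^b\ne\eta}\,\big(\nabla_bF(0,\eta)\big)^2\Big].
\]

\begin{thm}[\cite{KV,S90}, see also \cite{BT}]\label{thm:KV}
If the environment seen from the tagged particle is ergodic, then $\varepsilon X_{\varepsilon^{-2}t}$ converges in law as $\varepsilon\to0$ to $\sqrt{2D(q)}B_t$, where $B$ is a standard planar Brownian motion and
\begin{equation}\label{eq:self}
u\cdot D(q)u=\tfrac12\inf_f\mathcal E(F).
\end{equation}
\end{thm}

The bulk diffusion matrix is defined by the variational form of the Green-Kubo formula \cite[Proposition II.2.2]{S91}. For a local function $g$, consider the formal sum
\[
\Gamma(\eta)=\sum_v(u\cdot v)(\eta(v)-\rho)+\sum_vg(\tau_v\eta).
\]
Its increments $\nabla_b\Gamma=\Gamma(\eta^b)-\Gamma(\eta)$ are finite sums, and
\begin{equation}\label{eq:bulk}
u\cdot\Db(q)u=\frac1{2q\rho}\,\inf_g\sum_{i=1,2}\mu\Big[c_{\{0,e_i\}}\big(\nabla_{\{0,e_i\}}\Gamma\big)^2\Big].
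\end{equation}

\begin{thm}\label{thm:main}
For the constraint \eqref{eq:constraint} and every $q\in(0,1)$, the following hold.
\begin{enumerate}[(i)]
\item For $\mu$-almost every $\eta$ and every edge $b$, a finite sequence of legal exchanges leads from $\eta$ to $\eta^b$. The process is ergodic for $\mu$, the environment seen from the tagged particle is ergodic for $\mu_0$, and $\sup_t|X_t|=\infty$ almost surely.
\item $D(q)=0$. Moreover, with $\ell(x)=qx_1-\rho x_2$, for all $t\ge2$,
\[
\E\,|X_t|^2\le\frac{Ct}{\log t},\qquad \E\,\ell(X_t)^2\le C\sqrt t .
\]
\item $\Db(q)=0$, and density fluctuations are frozen on the diffusive scale. That is, for $\varphi\in C_c^\infty(\rr^2)$ and $t>0$, the process started from $\mu$ satisfies
\[
\lim_{N\to\infty}\E\Big[\Big(\frac1N\sum_x\varphi(x/N)\,\big(\eta_{N^2t}(x)-\eta_0(x)\big)\Big)^2\Big]=0 .
\]
\end{enumerate}
\end{thm}

\begin{rem}
The first statement of (i) is the notion of ergodicity used in \cite{Sh26}. It excludes degenerate examples, such as forbidding all vertical jumps. It also shows that the bound $\sqrt t$, familiar from single-file motion, holds here although the particles can pass one another.
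\end{rem}

\section{The drainage forest}

The \emph{level} of a site $x$ is $x_1+x_2$. Given $\eta$, define
\[
\psi(x)=\begin{cases}x-e_1&\text{if }\eta(x)=1,\\ x-e_2&\text{if }\eta(x)=0.\end{cases}
\]
The \emph{path} of $v$ is the sequence $v,\psi(v),\psi^2(v),\dots$, which goes down one level at each step.

\begin{defn}
For a site $s$, let $T_j(s)=\{v:\psi^j(v)=s\}$ and $W_j(s)=|T_j(s)|$. The \emph{basin} of $s$, its \emph{height} and its \emph{interior} are
\begin{gather*}
T(s)=\bigcup_{j\ge0}T_j(s),\qquad H(s)=\sup\{j:W_j(s)>0\},\\
T^\circ(s)=\{v:\ v-e_1\in T(s)\text{ and }v-e_2\in T(s)\}.
\end{gather*}
We omit $s$ when it is clear. Note that $T^\circ\subset T$, and that $H(\psi(s))\ge H(s)+1$.
\end{defn}

A basin can be explored level by level. Suppose that $T_j$ consists of $w\ge1$ consecutive sites of its level. Then $w+1$ sites of the next level are adjacent to it. The $w-1$ middle ones belong to $T^\circ$, whatever their occupation. We call the other two \emph{extreme}. The north-western one belongs to $T_{j+1}$ if and only if it is empty, and the south-eastern one if and only if it is occupied. In particular $T_{j+1}$ again consists of consecutive sites. The next lemma records standard consequences of this description.

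\begin{lem}\label{lem:forest}
Under $\mu$:
\begin{enumerate}[(a)]
\item $(W_j)$ is a random walk absorbed at $0$, with steps $+1$ and $-1$ of probability $q\rho$ each, and steps $0$ otherwise. Given $T_0,\dots,T_n$, the occupations of the interior sites in these sets are independent with density $\rho$.
\item Started from $w$, this walk survives $j$ steps with probability at most $Cw/\sqrt j$. Consequently all basins are almost surely finite, and $\mu[W_j^2]\le C\sqrt j$ for $j\ge1$.
\item Almost surely, any two paths merge.
\item For measurable $\phi\ge0$ and $j\ge0$, we have $\mu[\phi(\tau_{\psi^j(0)}\eta)]=\mu[W_j(0)\,\phi(\eta)]$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because the exploration looks only at extreme sites. The first claim of (b) is the usual estimate for a lazy simple random walk. It gives the last one, since $\mu[W_j^2]=1+2q\rho\sum_{i<j}\mu(W_i>0)$. For (c), follow the two paths from a common level. The difference of their first coordinates is the same absorbed walk. For (d), sum over the value of $\psi^j(0)$ and translate.
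\end{proof}

We now relate the forest to the dynamics. For $b=\{x,x+e_i\}$, let $Q_b$ be the rectangle of six sites drawn in \eqref{eq:patterns}, and let $z_b=x-e_1-e_2$ be its south-west corner. Every site belongs to twelve such rectangles, and each of them has $\ell^1$ diameter $3$.

\begin{observation}\label{obs:funnel}
Suppose that $c_b(\eta)=1$. Then, in both $\eta$ and $\eta^b$, every path that meets $Q_b$ leaves it through $z_b$. Hence the path of any site is the same in $\eta$ and in $\eta^b$ outside $Q_b\setminus\{z_b\}$. In particular $T(s)$ and $H(s)$ are the same in both configurations for all $s\notin Q_b\setminus\{z_b\}$.
\end{observation}

\begin{proof}
The constraint says that, apart from $z_b$, the bottom row of $Q_b$ points west and its left column points south. Both possible arrows at each endpoint of $b$ stay in $Q_b$, and no other arrow changes.
\end{proof}

\section{Proof of ergodicity}

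Part (i) of Theorem \ref{thm:main} will follow from the next statement.

\begin{prop}\label{prop:free}
For $\mu$-almost every $\eta$ and every edge $b$, there is a finite sequence of legal exchanges, starting from $\eta$ and ending in a configuration with $c_b=1$, such that neither the exchanged edges nor their supports meet $b$.
\end{prop}

The exchanges will take place in the interior of a large basin that contains $b$. Such an interior needs no help from outside.

\begin{observation}\label{obs:closed}
Let $b$ be an edge with both endpoints in $T^\circ(s)$. Then every site of its support that is not in $T^\circ(s)$ has its required value.
\end{observation}

\begin{proof}
Let $y\in b$. Both $y-e_1$ and $y-e_2$ are in $T(s)$, and the former is north-west of the latter on the same level. So if $y-e_1$ is not interior, it is the north-western extreme site, and it is empty. In the same way, if $y-e_2$ is not interior, it is occupied.
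\end{proof}

To start the motion we need a supply of particles and vacancies at the outlet. Fix an integer $K\ge2$ and an even integer $M$, to be chosen later.

\begin{defn}
Let $s$ be a site and $r=s+e_1+e_2$. The \emph{reservoir} of $s$ is the row $\{r-ke_1:1\le k\le 2M+1\}$. For $0\le m\le M$, we say that it \emph{holds $m$ particles and $M-m$ vacancies} if its occupied sites are exactly
\[
r-(2M+2-2i)e_1,\qquad 1\le i\le m .
\]
The site $s$ is a \emph{seed} if:
\begin{enumerate}
\item its reservoir holds $M/2$ particles;
\item the sites $r-e_2-ke_1$, $0\le k\le2M$, are occupied;
\item for $1\le k\le K$, the site $s+ke_1$ is occupied and $s+ke_2$ is empty.
\end{enumerate}
\end{defn}

Condition (3) gives $W_j(s)=j+1$ for $j\le K$. By condition (2), the exchange of a horizontal edge in the reservoir, or between the reservoir and $r$, is legal as soon as its western neighbor is empty. (This is a conservative East model, as in \cite{Sh26}.) So if $r$ is empty and the reservoir holds $m\ge1$ particles, the easternmost of them can slide to $r$. This can also be reversed. We call both operations \emph{reservoir moves}. The site $r-e_1=s+e_2$ is empty before and after each of them.

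For a seed $s$, set $J_t=T^\circ(s)\cap T_{t+1}(s)$. Thus $J_1=\{r\}$, and $|J_t|=W_t-1$ whenever $W_t\ge1$.

\begin{defn}
A seed is \emph{$n$-good} if, for every $1\le t\le n$, the set $J_t$ is nonempty, and the reservoir together with $J_1\cup\dots\cup J_{t-1}$ contains at least $4t+4$ particles and at least $4t+4$ vacancies. Here the reservoir counts for $M/2$ of each.
\end{defn}

\begin{lem}\label{lem:good}
Let $s$ be an $n$-good seed, $n\ge3$, and let $b$ join a site of $J_{n-1}$ to a site of $J_n$. Then the conclusion of Proposition \ref{prop:free} holds for $b$.
\end{lem}

\begin{proof}
All sets are defined by the initial configuration. List the sites of $J_1\cup\dots\cup J_n$ level by level as $y_1=r,y_2,\dots$, with the lower endpoint of $b$ last in its level. Define $t_j$ by $y_j\in J_{t_j}$. Since the seed is good,
\begin{equation}\label{eq:room}
M+j\ge 8t_j+8\qquad\text{for all }j .
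\end{equation}

A \emph{state of order $k$} consists of the number $m$ of particles held by the reservoir, and of the occupations of $y_1,\dots,y_k$. For $j\le k$, let $P_j$ be $m$ plus the number of particles on $y_1,\dots,y_j$, and let $V_j=M+j-P_j$. The state is \emph{balanced} if $P_j\ge4t_j$ and $V_j\ge4t_j$ for all $1\le j\le k$.

A \emph{move of order $k$} is a reservoir move or a legal exchange within $\{y_1,\dots,y_k\}$. The support of an edge lies on levels below its upper endpoint. By Observation \ref{obs:closed}, the legality of a move of order $k$ therefore depends only on the state of order $k$.

\begin{claim}\label{claim:fill}
Let $S\subset\{y_1,\dots,y_k\}$ with $|S|\le4$, and let $N_0,N_1\ge0$ with $N_0+N_1=M+k-|S|$. One can distribute $N_1$ particles and $N_0$ vacancies over the reservoir and $\{y_1,\dots,y_k\}\setminus S$ so that the following holds for every $j\le k$. The reservoir and $\{y_1,\dots,y_j\}\setminus S$ together contain at least $\min(4t_j,N_1)$ particles and at least $\min(4t_j,N_0)$ vacancies.
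\end{claim}

Indeed, regard the reservoir as $M$ places that come before $y_1$. Fill the places in order, alternating particles and vacancies until one kind runs out. By \eqref{eq:room}, at least $8t_j$ places are filled up to $y_j$, and the claim follows.

\begin{claim}\label{claim:connect}
Two balanced states of order $k$ with the same $P_k$ are connected by moves of order $k$.
\end{claim}

We argue by induction. For $k=1$ the two states are equal or differ by one reservoir move. Let $A$ and $B$ be balanced states of order $k+1$ with the same totals $P=P_{k+1}$ and $V=V_{k+1}$. Put $y=y_{k+1}$ and $t=t_{k+1}\ge2$, so that $P,V\ge4t$. If $A$ and $B$ agree at $y$, apply the induction hypothesis to their restrictions to order $k$. Otherwise, say that $y$ is occupied in $A$ and empty in $B$.

The two lower neighbors of $y$ are consecutive sites of $T_t$. They cannot both be extreme, because $J_{t-1}\ne\emptyset$. So $y$ has a neighbor $y'\in J_{t-1}$. Let $S$ consist of $y'$ and the interior sites in the support of $\{y',y\}$. Suppose that $\alpha$ of these support sites are required to be occupied and $\beta$ to be empty, with $\alpha+\beta\le3$. Give them their required values, and apply Claim \ref{claim:fill} with
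\[
N_1=P-1-\alpha,\qquad N_0=V-1-\beta .
\]
Complete the result to a state $A'$ of order $k$ by leaving $y'$ empty, and to a state $B'$ by filling $y'$.

Both states are balanced. If $t_j<t$, this follows from $N_0,N_1\ge4t-4\ge4t_j$. If $t_j=t$ and $j\le k$, then $t_k=t$, and all of $S$ comes before $y_j$. Hence both states satisfy
\[
P_j\ge\min(4t,P-1),\qquad V_j\ge\min(4t,V-1).
\]
Now $P-1=P_k(A)\ge4t$ and $V-1=V_k(B)\ge4t$, as needed.

By induction, moves of order $k$ lead from $A$ to the state $A'$ with $y$ occupied. The exchange of $\{y',y\}$ is then legal, and it produces $B'$ with $y$ empty. By induction again, moves of order $k$ lead from there to $B$. This proves the claim.

To finish, let $y_{k+1}$ be the lower endpoint of $b$. The initial state of order $k$ is balanced, with $P_k,V_k\ge4t_k+4$. The interior sites in the support of $b$ are among $y_1,\dots,y_k$. Apply Claim \ref{claim:fill} with these sites as $S$. It gives a balanced state with the same $P_k$ in which they have their required values. By Claim \ref{claim:connect} we can reach this state with moves of order $k$, and then $c_b=1$. These moves and their supports do not meet $b$.
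\end{proof}

It remains to find a good seed on the path of a given edge.

\begin{proof}[Proof of Proposition \ref{prop:free}]
We may take $b=\{0,e_i\}$. Fix $\varepsilon\in(0,1)$ and choose the parameters in the following order.
\begin{itemize}
\item Take an integer $w$ with $w\min(q,\rho)\ge5$, and then $K\ge w/\varepsilon$.
\item Take $M\ge8K+8$ so large that, for both $a=q$ and $a=\rho$, the random walk with increments $\operatorname{Bin}(w,a)-4$ ever goes below $4K+4-M/2$ with probability at most $\varepsilon/2$. This is possible because its drift is positive.
\item Take $n_0$ such that, with probability at least $1-\varepsilon$, the paths of the endpoints of $b$ and of their lower neighbors have all merged by level $-n_0$. This is possible by Lemma \ref{lem:forest}(c).
\end{itemize}
On the last event, let $n\ge n_0+3$ and suppose that $\psi^n(0)$ is an $n$-good seed. Then $0\in J_{n-1}$ and $e_i\in J_n$, so Lemma \ref{lem:good} applies.

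For $n\ge K$, let $A_n$ be the event that $\psi^n(0)$ is a seed, and let $B_n\subset A_n$ be the event that it is a seed which is not $n$-good. Write $\pi>0$ for the probability that a given site is a seed, and set $p=(K+1)\pi$.

Being a seed at level $-n$ depends only on the levels from $-n-2M+1$ to $-n+K$. The site $\psi^{n-K}(0)$ is determined by the levels above $-n+K$. By condition (3), the event $A_n$ occurs exactly when one of the $K+1$ sites $\psi^{n-K}(0)-je_1-(K-j)e_2$, $0\le j\le K$, is a seed. These $K+1$ events are disjoint, since each of them determines $\psi^n(0)$. Therefore
\begin{equation}\label{eq:trial}
\mu\big(A_n\,\big|\,\text{levels above }-n+K\big)=p .
\end{equation}

By Lemma \ref{lem:forest}(d),
\[
\mu(B_n)=\pi\,\mu\big[W_n(0)\,\One_{0\text{ is not }n\text{-good}}\ \big|\ 0\text{ is a seed}\big].
\]
Under this conditioning $(W_j)_{j\ge K}$ is a martingale started at $K+1$. Let $\sigma$ be the first $j\ge K$ with $W_j\le w$. By optional stopping, the event $\{\sigma\le n\}$ contributes at most $w\le\varepsilon K$ to the conditional expectation. On $\{\sigma>n\}$ each of $J_K,\dots,J_n$ has at least $w$ sites. Condition further on $T_0,\dots,T_n$. By Lemma \ref{lem:forest}(a) and the choice of $M$, the seed then fails to be $n$-good with probability at most $\varepsilon$. This case contributes at most $\varepsilon(K+1)$. Hence $\mu(B_n)\le2\varepsilon p$.

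Now take $n_k=n_0+k(2M+K)$ for $1\le k\le R$. The events $A_{n_k}$ and $B_{n_k}$ are determined by the levels above $-n_{k+1}+K$. If none of the sites $\psi^{n_k}(0)$ is an $n_k$-good seed, then either no $A_{n_k}$ occurs, or $B_{n_k}$ occurs for the largest $k$ such that $A_{n_k}$ does. By \eqref{eq:trial}, the probability of this is at most
\[
(1-p)^R+\sum_{k=1}^R2\varepsilon p\,(1-p)^{R-k}\le(1-p)^R+2\varepsilon .
\]
Letting $R\to\infty$, the conclusion of the proposition fails for $b$ with probability at most $3\varepsilon$. Since $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The argument is now a standard one, see \cite{BeT,TBF}. Perform the sequence given by Proposition \ref{prop:free}, exchange $b$, and perform the sequence backwards. The backward steps are legal because their supports avoid $b$. We end at $\eta^b$, and every particle that was not on $b$ is back at its initial site.

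An invariant function in $L^2(\mu)$ has zero Dirichlet form, so it is almost surely unchanged by legal exchanges. By the above it is almost surely unchanged by all exchanges. It is then constant by the Hewitt-Savage law.

Since $\mu_0\ll\mu$, the same sequences are available to the tagged process. For $b\not\ni0$ they bring the tagged particle back to $0$. So an invariant function of the environment is unchanged by the exchange of any edge avoiding $0$. These edges connect $\zz^2\setminus\{0\}$, and the function is again constant.

Finally, the tagged particle can be taken to any site by a finite legal sequence: repeatedly bring a vacancy next to it and exchange the two. Thus, for every $L$, we have $|X_1|>2L$ with positive probability. By ergodicity, a displacement of this size almost surely occurs in some unit time interval, and then $\sup_t|X_t|>L$.
\end{proof}

\section{Upper bound}

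We first recall how a test function controls the displacement at finite times.

\begin{lem}\label{lem:msd}
For $F(v,\eta)=u\cdot v+f(\tau_v\eta)$ with $f$ local,
\[
\E\,(u\cdot X_t)^2\le2t\,\mathcal E(F)+8\,\mu_0[f^2].
\]
\end{lem}

\begin{proof}
We use the forward-backward martingale decomposition \cite{LZ}. Put $F_t=F(X_t,\eta_t)$. Write Dynkin's formula on $[0,t]$ for the process and for its time reversal, and subtract. By reversibility the drift terms cancel. So $2(F_t-F_0)$ is a difference of two martingale increments, each with second moment $t\,\mathcal E(F)$. Hence $\E(F_t-F_0)^2\le t\,\mathcal E(F)$. It remains to remove the two terms involving $f$, using stationarity.
\end{proof}

\begin{defn}
For $n\ge1$, let $F_n(v,\eta)$ be the first site $s$ on the path of $v$ with $H(s)\ge n$.
\end{defn}

Since $H(\psi^n(v))\ge n$, this site is at most $n$ steps away from $v$. So $F_n(v,\eta)-v$ is a local function of $\tau_v\eta$. One may think of $F_n$ as the outlet of the cage of $v$ at scale $n$.

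\begin{claim}\label{claim:cage}
If $c_b(\eta)=1$, then $F_n(v^b,\eta^b)=F_n(v,\eta)$ unless both sites lie in $Q_b$.
\end{claim}

\begin{proof}
Compare the path of $v$ in $\eta$ with the path of $v^b$ in $\eta^b$. If they avoid $Q_b$, they are equal and carry the same heights, by Observation \ref{obs:funnel}. Otherwise they have a common initial part outside $Q_b$, possibly empty, and they agree again from $z_b$ on. The heights along these two common parts are the same in both configurations, and heights increase along a path. So if one of the two sites lies in the initial part, or strictly after $z_b$, then the other one equals it.
\end{proof}

The claim shows that $F_n$ has energy of order one at most, uniformly in $n$. Its gradient lives on edges near the outlet, and outlets at different scales are usually far apart. Averaging will therefore reduce the energy.

\begin{claim}\label{claim:apart}
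For $m\ge n\ge1$, we have $\mu\big(|F_n(0,\eta)-F_m(0,\eta)|_1\le3\big)\le C\sqrt{n/m}$.
\end{claim}

\begin{proof}
Put $j=n+3$. We may assume that $m\ge2j$. The event implies $H(\psi^j(0))\ge m$. By parts (d) and (b) of Lemma \ref{lem:forest}, the probability of the latter is
\[
\mu[W_j\One_{W_m>0}]\le\frac{C\,\mu[W_j^2]}{\sqrt{m-j}}\le C\sqrt{j/m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
For an integer $L\ge1$, let $\bar F=\frac1L\sum_{k=1}^LF_{4^k}$. By Claim \ref{claim:cage}, with all functions evaluated at $(0,\eta)$,
\[
\sum_bc_b\,|\nabla_b\bar F|_1^2
\le\frac9{L^2}\sum_b\Big(\sum_{k=1}^L\One_{F_{4^k}\in Q_b}\Big)^2
\le\frac{108}{L^2}\sum_{k,l=1}^L\One_{|F_{4^k}-F_{4^l}|_1\le3}.
\]
Since $\mu_0\le\mu/\rho$, Claim \ref{claim:apart} gives, for any unit vector $u$,
\[
\mathcal E(u\cdot\bar F)\le\frac C{L^2}\sum_{k,l=1}^L2^{-|k-l|}\le\frac CL .
\]
Letting $L\to\infty$ in \eqref{eq:self} proves that $D(q)=0$. Moreover $|\bar F(0,\eta)|\le4^L$, so Lemma \ref{lem:msd} yields $\E|X_t|^2\le C(t/L+16^L)$. The first bound follows by taking $L=\lceil\frac14\log_4t\rceil$.

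For the second bound, take $n\ge3$ and
\[
G_n(v,\eta)=\frac1n\sum_{j=0}^{n-1}\ell(\psi^j(v)).
\]
We have $\ell(\psi(x))-\ell(x)=\rho-\eta(x)$. So under $\mu$ the sequence $\ell(\psi^j(0))$ is a centered random walk with steps bounded by $1$, and $\mu_0[G_n(0,\eta)^2]\le Cn$.

Let $c_b(\eta)=1$ with $0\notin b$. The exchange affects $G_n(0,\eta)$ only if $b$ contains one of the first $n$ sites of the path, which leaves at most $4n$ edges. By Observation \ref{obs:funnel}, it then changes at most two terms of the sum, each by at most $1$. These edges contribute at most $16/n$ to $\mathcal E(G_n)$.

Now let $c_b(\eta)=1$ with $0\in b$. The path of $0$ in $\eta$ and the path of $0^b$ in $\eta^b$ reach $z_b$ after two and three steps, in some order, and then coincide. Hence
\[
|\nabla_bG_n(0,\eta)|\le\frac1n\big(C+|\ell(\psi^n(0))|\big),
\]
and the second moment of the right-hand side is at most $C/n$. Altogether $\mathcal E(G_n)\le C/n$. Lemma \ref{lem:msd} gives $\E\,\ell(X_t)^2\le C(t/n+n)$, and we choose $n$ of order $\sqrt t$.
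\end{proof}

For the bulk coefficient we need one more estimate, because a single exchange moves the outlet of all the particles in a basin at once. Define
\[
S(a)=\sum_{v\in T(a)}(\eta(v)-\rho),\qquad E_n(a)=\big\{H(a)<n\le H(\psi^4(a))\big\}.
\]

\begin{lem}\label{lem:charge}
$\sup_n\mu\big[S(0)^2\,\One_{E_n(0)}\big]<\infty$.
\end{lem}

\begin{proof}
Write $T=T(0)$, $H=H(0)$ and $E_n=E_n(0)$. Heights increase strictly along a path, so $E_n(a)$ holds for at most four sites $a$ on the path of $0$. By Lemma \ref{lem:forest}(d),
\begin{equation}\label{eq:volume}
\mu[|T|\,\One_{E_n}]=\sum_{j\ge0}\mu\big(E_n(\psi^j(0))\big)\le4 .
\end{equation}
Split $S(0)=S^\circ+U$, where $S^\circ$ is the sum over $T^\circ$. Changing the occupations on $T^\circ$ alters neither $T$ nor the basin of $\psi^4(0)$, so it does not affect $E_n$. Given $T$ and the configuration outside $T^\circ$, these occupations are independent with density $\rho$. Thus $\mu[(S^\circ)^2\One_{E_n}]\le4$ by \eqref{eq:volume}.

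By \eqref{eq:volume} again, it suffices to show that $\mu[U^2\One_{U^2>|T|}]<\infty$. In the exploration of $T$, the two extreme sites of a level contribute
\[
q\,\One_{\text{south-eastern site occupied}}-\rho\,\One_{\text{north-western site empty}}
\]
to $U$. This has conditional mean zero. So the partial sums of $U$ over the levels form a martingale with increments bounded by $1$. On $\{H=h\}$ we have $|U|\le h+1$, and Azuma's inequality gives
\[
\mu(H=h,\ |U|>h^{3/5})\le Ce^{-ch^{1/5}} .
\]

If $H=h$ and $|T|<h^{6/5}$, then at least half of the indices $j\le h$ satisfy $0<W_j\le2h^{1/5}$. From such an index the walk is absorbed within $Ch^{2/5}$ steps with probability at least $1/2$, by Lemma \ref{lem:forest}(b). The walk must survive at least $ch^{3/5}-1$ successive such attempts. By the strong Markov property,
\[
\mu(H=h,\ |T|<h^{6/5})\le Ce^{-ch^{3/5}} .
\]
On $\{H=h,\ U^2>|T|\}$ one of the last two events occurs. Therefore
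\[
\mu[U^2\One_{U^2>|T|}]\le C\sum_{h\ge0}(h+1)^2e^{-ch^{1/5}}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Fix a unit vector $u$, and take $g_n(\eta)=(\eta(0)-\rho)\,u\cdot F_n(0,\eta)$ in \eqref{eq:bulk}. The corresponding formal sum is $\Gamma_n=\sum_v(\eta(v)-\rho)\,u\cdot F_n(v,\eta)$. Since $\eta^b(v^b)=\eta(v)$,
\[
\nabla_b\Gamma_n=\sum_v(\eta(v)-\rho)\,u\cdot\nabla_bF_n(v,\eta).
\]

Suppose that $c_b(\eta)=1$. By Claim \ref{claim:cage}, only sites $v$ with $F_n(v,\eta)\in Q_b$ contribute, and there are none unless $H(z_b)\ge n$. Such a site either lies in $Q_b$, or lies in $T(a)$ for some $a\notin Q_b$ with $\psi(a)\in Q_b$ and $H(a)<n$. In the latter case $a$ is one of the five sites adjacent to $Q_b$ from the north or east. Its path reaches $z_b$ in at most four steps, so $E_n(a)$ holds. Also, all sites of $T(a)$ have the same value of $F_n$ as $a$, both in $\eta$ and in $\eta^b$. Summing over the five sites $a$, we obtain
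\[
c_b\,|\nabla_b\Gamma_n|\le C\,\One_{H(z_b)\ge n}\Big(1+\sum_a|S(a)|\,\One_{E_n(a)}\Big).
\]

By Lemma \ref{lem:charge}, the sequence $c_b\nabla_b\Gamma_n$ is bounded in $L^2(\mu)$. It tends to $0$ almost surely because $H(z_b)<\infty$, so it tends to $0$ weakly. By Mazur's lemma, there are finite convex combinations of these functions that tend to $0$ in $L^2(\mu)$, simultaneously for $b=\{0,e_1\}$ and $b=\{0,e_2\}$. They come from the same convex combinations of the local functions $g_n$. The infimum in \eqref{eq:bulk} is therefore zero.

It remains to deduce the statement on fluctuations. Fix $\varepsilon>0$. For $u=e_i$, choose a centered local function $g^{(i)}$ that makes the sum in \eqref{eq:bulk} smaller than $\varepsilon$, and let $\Gamma^{(i)}$ be its formal sum. Set
\[
Y=\frac1N\sum_x\varphi(x/N)(\eta(x)-\rho),\qquad
Z=Y+\frac1{N^2}\sum_{x,i}\partial_i\varphi(x/N)\,g^{(i)}(\tau_x\eta).
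\]
Then $\mu[(Z-Y)^2]=O(N^{-2})$. Only $O(N^2)$ edges affect $Z$, and for each of them, with $x\in b$, Taylor's formula gives
\[
Z(\eta^b)-Z(\eta)=\frac1{N^2}\sum_i\partial_i\varphi(x/N)\,\nabla_b\Gamma^{(i)}+O(N^{-3}).
\]
The forward-backward decomposition used in Lemma \ref{lem:msd} now yields
\[
\E\big(Z(\eta_{N^2t})-Z(\eta_0)\big)^2\le N^2t\sum_b\mu\big[c_b\,(Z(\eta^b)-Z(\eta))^2\big]\le C_\varphi\,t\,\varepsilon+o(1),
\]
where $C_\varphi$ does not depend on $\varepsilon$. Let $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Further questions}

Theorem \ref{thm:main} shows that a general proof of positivity of the diffusion coefficients in the ergodic phase must use more than finite range, translation invariance and a product equilibrium. Monotonicity is the natural extra assumption. Our mechanism needs the forest to be critical at every density, and we do not know how to obtain this from a monotone constraint. Both halves of the proof also use planarity, and we have no example in dimension $d\ge3$. Nor do we know whether an ergodic model can be diffusive at some densities and subdiffusive at others.

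For the present model we have proved only upper bounds on the displacement. The factor $1/\log t$ comes from averaging over the scales once. It seems likely that iterating this averaging gives a bound $t^{1-\kappa}$ for some $\kappa>0$. It would be interesting to prove this, to find polynomial lower bounds, and to identify the time scale on which the density evolves.

\end{document}
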